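\documentclass[a4paper,10pt]{article}
\usepackage{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\Gs}{\Gamma^\star}
\newcommand{\cX}{\mathcal X}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\sA}{\mathscr A}
\newcommand{\sH}{\mathscr H}

\title{A short proof of metastability for the three-state\\
Potts model with general interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

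\begin{document}
\maketitle

\begin{abstract}
We study the low-temperature Glauber dynamics of a three-state Potts model
on a torus, in the regime of Bet, Gallo and Kim where one energy barrier
separates two metastable states from each other and from the stable state.
We give a short proof of their theorems on the metastable states, the
transition and mixing times, the spectral gap and the minimal gates.
Stability levels are bounded by copying one row over all the others, which
also yields the optimal constant. The barrier and the gates are found
together, by counting rows and columns. The proof uses no classification of
local minima and no theorem on the Ising model.
\end{abstract}

\tableofcontents

\section{Introduction}

A spin system at low temperature can spend an exponentially long time near a
configuration that does not minimize its energy. To describe this
\emph{metastable} behavior one has to find the height of the barrier around
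that configuration, to check that the landscape contains no deeper trap, and
to locate the \emph{gates} through which the barrier is crossed.

Bet, Gallo and Kim \cite{BGK} did this for a three-state Potts model whose
couplings depend on the pair of spins. In their regime the constant
configuration $\mathbf1$ is stable, while $\mathbf2$ and $\mathbf3$ are
metastable. The system can leave $\mathbf2$ by nucleating a droplet of spins
$1$, or by sweeping a strip of spins $3$ around the torus, and the two
mechanisms have the same cost.

In this paper we reprove all the main results of \cite[Section 3]{BGK} under
the same assumption on the couplings. The analysis of the energy landscape
is self-contained. We quote only four model-independent facts about
Metropolis chains, listed in Section \ref{s:times}, which are also used in
\cite{BGK}.

\paragraph{Mathematical obstacles}
The first obstacle is the variety of local minima when three spins meet. In
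\cite{BGK} their stability levels are bounded by listing thirteen stable
local patterns, deducing the shape of the clusters, and building a path for
each kind of cluster. We use one path for every configuration: take the row
of least energy and copy it over the other rows. The vertical interactions
never increase, by the triangle inequality, and a good starting point
controls the horizontal ones. This replaces the bound
$2(\ell-1)(\gamma_{23}+\gamma_1)$ of \cite{BGK} by the smaller, exact value
$2\gamma_{12}-\gamma_1$ (see Section \ref{s:model} for the notation).

The second obstacle is that an optimal path between two constant
configurations may use the third spin. In \cite{BGK} paths are projected onto
two Ising models, one with a field and one without. The barrier and the gates
of both models are taken from \cite{NS,MNOS,NZ,BGN}, and are then lifted back
with the help of isoperimetric results for polyominoes and an analysis of the
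initial cycles. We instead examine a path at two moments: when its spins $1$
first occupy too many rows and columns, and when its spins $3$ fill about
half of the torus. At each moment a count of rows and columns determines the
shape of the configuration. The outcome is Proposition \ref{p:passage}, which
gives the barrier and all the gates.

\paragraph{Literature on the Potts model}
The statements proved here, and the picture of three valleys joined in a
triangle, are due to \cite{BGK}. Our use of condition \textbf C in Lemma
\ref{l:middle} parallels their estimate for the projection $1\to2$. At zero
field, Nardi and Zocca \cite{NZ} found the barrier by counting non-constant
rows and columns, and built paths by expanding a monochromatic line. We
borrow the first idea, and our row copying extends the second to lines that
are not monochromatic. The zero-field saddles were described in
\cite{BGN,KS}. In particular, the moves in Lemma \ref{l:channel}, and the
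idea of rerouting a path to discard inessential saddles, appear in
\cite{BGN}. Ahn \cite{Ahn} applied the projection method and a case analysis
of clusters to a model with three different external fields; see Remark
\ref{r:general}.

\paragraph{Literature on metastability}
We work within the pathwise approach \cite{CGOV,OV}, in the form given in
\cite{MNOS,NZB}. The critical Ising droplet was found by Neves and Schonmann
\cite{NS}. Locating it on the boundary of a set of subcritical configurations
is a classical strategy \cite{KO,OV}, of which Lemma \ref{l:exit} is an
elementary version. The choice of the starting point in Lemma \ref{l:copy} is
the cyclic shift argument of \cite{DM,Sp}, and repeating the cheapest layer
is a familiar way to find ground states.

\paragraph{Outline}
Sections \ref{s:model} and \ref{s:results} contain the model and the results.
The two tools are developed in Sections \ref{s:copy} and \ref{s:passages} and
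applied in Section \ref{s:proofs}. The appendix contains the algebra of the
constants and the reference paths.

\section{Model description}\label{s:model}

Let $\Lambda$ be the discrete torus with $K$ rows and $L$ columns, $K\le L$,
so that a column has $K$ sites. A \emph{line} is a row or a column, and an
\emph{arc} is a set of consecutive sites of a line. Put $S=\{1,2,3\}$ and
$\cX=S^\Lambda$, and write $\mathbf r$ for the configuration constantly equal
to $r$. Let $N_i(\sigma)$ count the sites with spin $i$, and $n_{ij}(\sigma)$
the nearest-neighbor edges with spins $i$ and $j$. The Hamiltonian,
normalized so that $H(\mathbf2)=0$, is
\begin{equation}\label{e:H0}
H=2KLJ_{22}-\sum_iJ_{ii}\,n_{ii}+\sum_{i<j}J_{ij}\,n_{ij},
\end{equation}
where all $J_{ij}>0$, $J_{11}>J_{22}=J_{33}$ and $J_{12}=J_{13}$. The
parameters of \cite{BGK} are $\gamma_1=J_{11}-J_{22}$,
$\gamma_{12}=J_{12}+J_{22}$ and $\gamma_{23}=J_{23}+J_{22}$. We use
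\[
J=\gamma_{12}+\tfrac12\gamma_1,\qquad h=2\gamma_1,\qquad g=\gamma_{23},
\]
in terms of which (see Appendix \ref{a:const})
\begin{equation}\label{e:H}
H=J(n_{12}+n_{13})-hN_1+g\,n_{23}.
\end{equation}
Set
\[
\ell=\lceil 2J/h\rceil,\qquad \Gs=4J\ell-h(\ell^2-\ell+1),\qquad
\Delta=2J-h=2\gamma_{12}-\gamma_1 .
\]
The following is \cite[Assumption 2.1]{BGK} in this notation. It is in force
throughout.

\begin{assumption}\label{ass}
\textbf A. $2J/h\notin\mathbb Z$. \quad
\textbf B. $\Gs=2(K+1)g$. \quad
\textbf C. $\Delta\ge4g$.
\end{assumption}

No further condition on the size of the torus is needed, since the assumption
implies (see Appendix \ref{a:const})
\begin{equation}\label{e:const}
(\ell-1)h<2J<\ell h,\qquad \Delta<\Gs,\qquad K\ge2\ell+2\ge6 .
\end{equation}

Two configurations are \emph{neighbors} if they differ at exactly one site.
At inverse temperature $\beta$, the discrete-time chain $(X_t)$ jumps from
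$\sigma$ to a neighbor $\sigma'$ with probability
\[
P_\beta(\sigma,\sigma')=\frac1{3KL}\,e^{-\beta\max\{H(\sigma')-H(\sigma),0\}},
\]
and otherwise stays at $\sigma$. It is reversible for the Gibbs measure
$\mu_\beta\propto e^{-\beta H}$.

\section{Main results}\label{s:results}

\subsection{Stable and metastable states}

By \eqref{e:H}, $H\ge-hN_1$, so $\mathbf1$ is the only global minimum. A
\emph{path} is a finite sequence of successive neighbors, and its
\emph{height} is the maximum of $H$ along it. The \emph{communication height}
$\Phi(\sigma,\eta)$ is the least height of a path from $\sigma$ to $\eta$,
and the paths attaining it are \emph{optimal}. The \emph{stability level} of
$\sigma$ is
\[
V_\sigma=\min\{\Phi(\sigma,\eta):H(\eta)<H(\sigma)\}-H(\sigma),
\qquad V_{\mathbf1}=\infty .
\]
The set $\cX^m$ of \emph{metastable states} consists of the maximizers of
$V_\sigma$ over $\sigma\ne\mathbf1$.

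\begin{theorem}[Communication height]\label{t:height}
$\Phi(\mathbf2,\mathbf1)=\Phi(\mathbf3,\mathbf1)=\Phi(\mathbf2,\mathbf3)=\Gs$.
\end{theorem}

\begin{proposition}[Stability level of non-constant configurations]\label{p:stab}
$\max\{V_\eta:\eta\ne\mathbf1,\mathbf2,\mathbf3\}=\Delta$.
\end{proposition}

Both are proved in Section \ref{s:proofs}. Since
$\Delta<(\ell-1)h=2(\ell-1)\gamma_1$, the proposition sharpens
\cite[Proposition 3.3]{BGK}.

\begin{theorem}[Metastable states]\label{t:meta}
The metastable set is $\cX^m=\{\mathbf2,\mathbf3\}$, and
\[
V_{\mathbf2}=V_{\mathbf3}
=\max_{\eta\ne\mathbf1}\,[\Phi(\eta,\mathbf1)-H(\eta)]=\Gs .
\]
\end{theorem}

\begin{proof}
By repeated use of Proposition \ref{p:stab}, any $\eta$ is joined to some
constant $\mathbf r$ with $H(\mathbf r)\le H(\eta)$ by a path of height at
most $H(\eta)+\Delta$. Together with Theorem \ref{t:height}, this shows that
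the displayed maximum is $\Gs$. If $H(\eta)<0$, then $\mathbf r=\mathbf1$, so
$\Phi(\eta,\mathbf1)<\Gs$ and therefore $\Phi(\mathbf2,\eta)\ge\Gs$. Hence
$V_{\mathbf2}=\Gs$, and likewise $V_{\mathbf3}=\Gs$. All other finite
stability levels are at most $\Delta<\Gs$.
\end{proof}

\subsection{Recurrence, transition time, mixing time and spectral gap}
\label{s:times}

Let $\tau^\sigma_{\mathcal A}=\inf\{t>0:X_t\in\mathcal A\}$ for the chain
started at $\sigma$. Let $\rho_\beta$ be one minus the second largest
eigenvalue of $P_\beta$, and let $t^{\rm mix}_\beta(\epsilon)$ be the least
$t$ with
$\max_\sigma\|P^t_\beta(\sigma,\cdot)-\mu_\beta\|_{\rm TV}\le\epsilon$. A
\emph{saddle} for $\sigma\to\eta$ is a configuration of energy
$\Phi(\sigma,\eta)$ on an optimal path. A \emph{gate} is a set of saddles
that meets every optimal path.

The following facts hold, as $\beta\to\infty$, for Metropolis chains on a
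finite connected energy landscape with a unique global minimum $\mathbf s$.
\begin{enumerate}
\item[(F1)] For $v,\epsilon>0$, we have
$\max_\sigma\mathbb P(\tau^\sigma_{\{\eta:V_\eta>v\}}>e^{\beta(v+\epsilon)})\to0$
\cite[Theorem 3.1]{MNOS}.
\item[(F2)] If $\sigma\in\cX^m$, then
$\beta^{-1}\log\tau^\sigma_{\mathbf s}\to V_\sigma$ in probability and
$\beta^{-1}\log\mathbb E\tau^\sigma_{\mathbf s}\to V_\sigma$
\cite[Theorems 4.1 and 4.9]{MNOS}.
\item[(F3)] Let $D=\max_{\eta\ne\mathbf s}[\Phi(\eta,\mathbf s)-H(\eta)]$.
Then $\beta^{-1}\log t^{\rm mix}_\beta(\epsilon)\to D$ for $0<\epsilon<1$,
and $e^{\beta D}\rho_\beta$ lies between two positive constants for all
$\beta>0$ \cite[Lemma 3.6 and Proposition 3.24]{NZB}.
\item[(F4)] If $\cW$ is a gate for $\sigma\to\eta$ and
$\sigma,\eta\notin\cW$, then
$\mathbb P(\tau^\sigma_\cW<\tau^\sigma_\eta)\to1$ \cite[Theorem 5.4]{MNOS}.
\end{enumerate}

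\begin{theorem}[Time scales]\label{t:times}
Let $\mathbf m\in\{\mathbf2,\mathbf3\}$ and $\epsilon>0$. As
$\beta\to\infty$:
\begin{enumerate}
\item[\rm(a)]
$\mathbb P(e^{\beta(\Gs-\epsilon)}<\tau^{\mathbf m}_{\mathbf1}
<e^{\beta(\Gs+\epsilon)})\to1$ and
$\beta^{-1}\log\mathbb E\tau^{\mathbf m}_{\mathbf1}\to\Gs$;
\item[\rm(b)] $\beta^{-1}\log t^{\rm mix}_\beta(\epsilon)\to\Gs$ if
$\epsilon<1$, and $c_1\le e^{\beta\Gs}\rho_\beta\le c_2$ for all $\beta>0$,
with constants $c_1,c_2>0$;
\item[\rm(c)] for large $\beta$ and all $\sigma$,
$\mathbb P(\tau^\sigma_{\{\mathbf1,\mathbf2,\mathbf3\}}
>e^{\beta(\Delta+\epsilon)})\le\exp(-e^{\beta\epsilon/3})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Items (a) and (b) follow from Theorem \ref{t:meta}, (F2) and (F3). For (c),
note that $\{\eta:V_\eta>\Delta\}=\{\mathbf1,\mathbf2,\mathbf3\}$. By (F1),
for large $\beta$ and from any starting point, the chain misses this set
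during $\lfloor e^{\beta(\Delta+\epsilon/2)}\rfloor$ steps with probability
at most $1/e$. Apply the Markov property to
$\lfloor e^{\beta\epsilon/2}\rfloor$ such periods.
\end{proof}

\subsection{Minimal gates}

A gate is \emph{minimal} if no proper subset is a gate, and
$\mathcal G(\sigma,\eta)$ is the union of the minimal gates for
$\sigma\to\eta$. We need the following sets of configurations.
\begin{itemize}
\item $\cW_m$, for $m\in\{2,3\}$: the spins $1$ fill a rectangle with sides
$\ell-1$ and $\ell$, in either orientation, and one more site attached to a
side of length $\ell$. All other spins are $m$.
\item $\cS_n$, for $K<n<KL-K$: writing $n=jK+k$ with $0\le k<K$, the spins
$3$ fill $j$ consecutive columns and an arc of $k$ sites (the \emph{bar}) in
an adjacent column. All other spins are $2$.
\item $\cT_k$, for $2\le k\le K-1$: take an element of $\cS_{K+k}$ and change
to $2$ one site of the full column of spins $3$ that is not adjacent to the
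bar. In particular, the spins $3$ of an element of $\cT_{K-1}$ form a
$2\times(K-1)$ rectangle.
\end{itemize}
If $K=L$, the sets $\cS_n$ and $\cT_k$ also contain the transposed
configurations. By \eqref{e:H} and condition \textbf B, all these
configurations have energy $\Gs$, except the \emph{strips}, that is, the
elements of $\cS_n$ with $K\mid n$. These have energy $\Gs-2g$.

An overline denotes the exchange of spins $2$ and $3$, so that
$\overline{\cS_n}=\cS_{KL-n}$. Let $\mathfrak A$ be the family formed by the
sets
\begin{gather*}
\sH_i=\cS_{K+i}\cup\bigcup_{k=i+1}^{K-2}\cT_k\quad(1\le i\le K-3),\qquad
\mathscr Q=\cS_{2K-2}\cup\cT_{K-1},\qquad \mathscr P=\cS_{2K-1},\\
\mathscr W_j^k=\cS_{jK+k}\quad(2\le j\le L-3,\ 1\le k\le K-1),
\end{gather*}
together with $\overline{\sH_i}$, $\overline{\mathscr Q}$ and
$\overline{\mathscr P}$. Let $\cW_{23}$ be the union of all members of
$\mathfrak A$. In the notation of \cite{BGK},
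$\cW_m=\cW(\mathbf m,\mathbf1)$, $\cW_{23}=\cW(\mathbf2,\mathbf3)$,
$\sH_i=\sH_i(\mathbf2,\mathbf3)$,
$\overline{\sH_i}=\sH_i(\mathbf3,\mathbf2)$, and so on.

\begin{theorem}[Minimal gates]\label{t:gates}
Let $\sA\in\mathfrak A$ and $m\in\{2,3\}$.
\begin{enumerate}
\item[\rm(a)] $\cW_2\cup\cW_3$ and $\cW_m\cup\sA$ are minimal gates for
$\mathbf m\to\mathbf1$.
\item[\rm(b)] $\cW_2\cup\sA$ and $\cW_3\cup\sA$ are minimal gates for
$\mathbf2\to\mathbf3$.
\item[\rm(c)] $\mathcal G(\mathbf2,\mathbf1)=\mathcal G(\mathbf3,\mathbf1)
=\mathcal G(\mathbf2,\mathbf3)=\cW_2\cup\cW_3\cup\cW_{23}$.
\end{enumerate}
\end{theorem}

The proof is in Section \ref{s:gates}. By (F4) we obtain the following.

\begin{corollary}
In each transition of Theorem \ref{t:gates}{\rm(a)} and {\rm(b)}, the
probability that the chain visits the stated gate before its target tends to
$1$ as $\beta\to\infty$.
\end{corollary}

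\section{Row copying}\label{s:copy}

Define a metric $d$ on $S$ by $d(1,2)=d(1,3)=J$ and $d(2,3)=g$. The triangle
inequality holds because $g\le2J$. Put $f(1)=-h$ and $f(2)=f(3)=0$. The
energy of a cyclic word $x\in S^{\mathbb Z/n\mathbb Z}$, $n\ge3$, is
\[
\phi(x)=\sum_i\,[f(x_i)+d(x_i,x_{i+1})].
\]
With this notation, \eqref{e:H} becomes
\begin{equation}\label{e:rows}
H(\sigma)=\sum_{\text{rows }x\text{ of }\sigma}\phi(x)
+\sum_{\text{vertical edges }\{v,w\}}d(\sigma(v),\sigma(w)).
\end{equation}

\begin{lemma}[Copying a word]\label{l:copy}
If $\phi(x)\le\phi(y)$, the letters of $y$ can be replaced by the
corresponding letters of $x$, one at a time, so that $\phi$ never exceeds
$\phi(y)+\Delta$.
\end{lemma}

\begin{proof}
Let $u_i$ be the change of $\phi$ when $y_i$ is replaced by $x_i$ between a
left neighbor $y_{i-1}$ and a right neighbor $x_{i+1}$:
\[
u_i=f(x_i)-f(y_i)+d(y_{i-1},x_i)+d(x_i,x_{i+1})-d(y_{i-1},y_i)-d(y_i,x_{i+1}).
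\]
Put $U_k=u_1+\dots+u_k$ for $k\ge0$. The mixed terms cancel over a period, so
$U_n=\phi(x)-\phi(y)\le0$. The sequence $(U_k)_{k\ge0}$ therefore attains its
maximum. Moving the origin to a maximizer, we may assume that $U_k\le0$ for
all $k\ge0$.

We replace the letters in the order $1,\dots,n$. To bound the energy of
$z=(x_1,\dots,x_k,y_{k+1},\dots,y_n)$, where $0<k<n$, we compute it in two
ways. Let $\alpha$ be the cost of replacing only $y_k$ by $x_k$ in $y$, and
$\alpha'$ the cost of replacing only $x_{k+1}$ by $y_{k+1}$ in $x$. We can
reach $z$ from $y$ by updating $k,k-1,\dots,1$, or from $x$ by updating
$k+1,\dots,n$. Hence
\[
\phi(z)=\phi(y)+\alpha+U_{k-1}=\phi(x)+\alpha'-(U_n-U_{k+1}),
\]
and so
\[
\phi(z)-\phi(y)=\alpha+U_{k-1}=(\alpha-u_k)+U_k=\alpha'+U_{k+1}
\le\min\{\alpha,\ \alpha-u_k,\ \alpha'\}.
\]
Replacing a letter by $1$ costs at most $2J-h=\Delta$. Thus
$\alpha\le\Delta$ if $x_k=1$, and $\alpha'\le\Delta$ if $y_{k+1}=1$.
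Moreover, the triangle inequality gives
\begin{equation}\label{e:junction}
\alpha-u_k=d(x_k,y_{k+1})+d(y_k,x_{k+1})-d(x_k,x_{k+1})-d(y_k,y_{k+1})
\le2d(x_k,y_{k+1}).
\end{equation}
In the remaining case $x_k,y_{k+1}\in\{2,3\}$, this is at most
$2g\le\Delta$.
\end{proof}

\section{Passages between the constant configurations}\label{s:passages}

A configuration or a path is \emph{admissible} if $H\le\Gs$ on it. Let
$a(\sigma)$ and $b(\sigma)$ be the numbers of columns and of rows that
contain a spin $1$, so that $N_1\le ab$. If $a,b<K$, none of these lines is
constant, so each has at least two edges joining a spin $1$ to another spin.
Therefore
\begin{equation}\label{e:count}
H\ge2J(a+b)-hN_1+g\,n_{23}\qquad\text{if }a,b<K,
\end{equation}
with equality only if the spins $1$ form an arc in each of these lines.
Define
\[
\cD=\{\sigma:\ a+b\le2\ell,\ (a,b)\ne(\ell,\ell)\}.
\]
This set contains $\mathbf2$ and $\mathbf3$, but not $\mathbf1$.

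\begin{lemma}[Leaving $\cD$]\label{l:exit}
If $\sigma\in\cD$ has an admissible neighbor $\sigma'\notin\cD$, then
$\sigma'\in\cW_2\cup\cW_3$.
\end{lemma}

\begin{proof}
Write $a,b$ and $a',b'$ for the counts of $\sigma$ and $\sigma'$. The step
must create a spin $1$, at a site $v$, and $a'+b'>a+b$. Also
$N_1(\sigma')\le ab+1$ and $a',b'\le2\ell+1<K$. If $a+b=2\ell$, then
$ab\le\ell^2-1$, and \eqref{e:count} gives
\[
H(\sigma')\ge2J(2\ell+1)-h\ell^2=\Gs+2J-(\ell-1)h>\Gs .
\]
So $a+b\le2\ell-1$, and $ab\le\ell(\ell-1)$. Since $a'+b'\ge2\ell$,
\[
H(\sigma')\ge4J\ell-h(\ell(\ell-1)+1)=\Gs,
\]
and every inequality used is an equality. Thus $a'=b'=\ell$,
$\{a,b\}=\{\ell-1,\ell\}$ and $n_{23}(\sigma')=0$. Moreover, the spins $1$ of
$\sigma$ fill all $ab$ intersections of their rows and columns, and those of
$\sigma'$ form an arc in every line they meet.

Say $a=\ell-1$, so that $v$ lies in a new column and an old row. An old
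column shows that the $\ell$ rows are consecutive. An old row not containing
$v$ shows that the $\ell-1$ columns are consecutive. The row of $v$ shows
that $v$ is attached to this rectangle. The remaining sites form a connected
set with no edge between spins $2$ and $3$, so they carry a single spin.
\end{proof}

Put $n_0=K\lfloor L/2\rfloor$. The point of this choice is that $K$ divides
$n_0$.

\begin{lemma}[Half-filled torus]\label{l:middle}
If $\sigma\in\cD$ is admissible and $N_3(\sigma)=n_0$, then
$\sigma\in\cS_{n_0}$.
\end{lemma}

\begin{proof}
Let $\sigma$ have $p$ non-constant rows and $q$ non-constant columns. On
$\cD$ we have $N_1\le(a+b)^2/4\le\ell(a+b)/2$. By \eqref{e:const} and
condition \textbf C, $\ell h<2J+h\le4(J-g)$. Hence
$2J(a+b)-hN_1\ge2g(a+b)$, strictly if $N_1>0$. Each of the $p+q-a-b$
non-constant lines without a spin $1$ contributes at least $2$ to $n_{23}$.
So \eqref{e:count} gives $H(\sigma)\ge2g(p+q)$, strictly if $N_1>0$. By
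condition \textbf B,
\begin{equation}\label{e:lines}
p+q\le K+1,\qquad\text{and}\qquad p+q\le K\ \text{ if }N_1>0 .
\end{equation}

Suppose that some row and some column are constant. Then all constant lines
have the same spin, and at most $pq\le(K+1)^2/4$ sites have a different one.
This is impossible, because $N_3$ and $KL-N_3$ are both at least
$K(K-1)/2>(K+1)^2/4$. Hence $p=K$ or $q=L$. A spin $1$ would force $p,q\ge1$
and contradict \eqref{e:lines}, so $N_1=0$.

If $p=K$, then $q\le1$, and $q\ne1$ because $K\mid N_3$. So all columns are
constant. There are only two interfaces between them, as four would cost
$4Kg>\Gs$. Thus $\sigma\in\cS_{n_0}$. The case $q=L=K$ is the transpose of
this one. Finally, $q=L>K$ forces $L=K+1$ and $p=0$. Then $L$ divides
$K\lfloor L/2\rfloor$, which is impossible since $K$ and $L$ are coprime.
\end{proof}

To follow a path away from $\cS_{n_0}$, we arrange the disjoint classes
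$\cS_n$, $\cT_k$ and $\overline{\cT_k}$ in a \emph{diagram}. Its edges join
$\cS_n$ to $\cS_{n+1}$, $\cT_k$ to $\cS_{K+k}$, and $\cT_{K-2}$ to
$\cT_{K-1}$, and we add their images under the exchange of $2$ and $3$. Its
left end is
\[
\setlength{\arraycolsep}{3pt}
\begin{array}{ccccccccccccccc}
&&\cT_2&&&&\cT_{K-3}&&\cT_{K-2}&-&\cT_{K-1}\\
&&|&&&&|&&|&&|\\
\cS_{K+1}&-&\cS_{K+2}&-&\cdots&-&\cS_{2K-3}&-&\cS_{2K-2}&-&\cS_{2K-1}
&-&\cS_{2K}&-&\cdots
\end{array}
\]
The configurations of energy $\Gs$ in the diagram are exactly those of
$\cW_{23}$. Removing $\sH_1$ and $\overline{\sH_1}$ from the diagram leaves
the set
\[
\cI=\cT_{K-1}\cup\overline{\cT_{K-1}}\cup\bigcup_{n=K+2}^{KL-K-2}\cS_n .
\]

\begin{lemma}[Moves in the diagram]\label{l:channel}
Every admissible step with an endpoint in $\cI$ follows an edge of the
diagram. Conversely, if two classes are joined by an edge, every element of
either class has a neighbor in the other.
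\end{lemma}

\begin{proof}
Let $\sigma\in\cI$. Creating a spin $1$ costs at least $4J-h-4g>2g$, so it is
not admissible. Switching between $2$ and $3$ at a site with $c$ disagreeing
neighbors costs $(4-2c)g$. This is admissible exactly when $c\ge1$ if
$\sigma$ is a strip, and when $c\ge2$ otherwise. The sites in question are as
follows.
\begin{itemize}
\item For a strip in $\cS_n$, they are the sites along the two interfaces.
They lead to $\cS_{n\pm1}$.
\item For $\cS_n$ with $K\nmid n$, in the column of the bar they are the ends
of the bar and of the complementary arc. They lead to $\cS_{n\pm1}$. A site
in a constant column has $c\ge2$ exactly when its spin occurs only once in
its row. Such sites exist only for $n<2K$, where they lead to $\cT_{n-K}$,
and symmetrically for $n>KL-2K$.
\item For $\cT_{K-1}$, they are the four corners of the rectangle, which lead
to $\cT_{K-2}$, and the two sites completing a column, which lead to
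$\cS_{2K-1}$. The class $\overline{\cT_{K-1}}$ is symmetric.
\end{itemize}
This list also proves the converse for elements of $\cI$. For an element of
$\sH_1$, or symmetrically of $\overline{\sH_1}$, the required neighbor is
obtained by lengthening the bar or by completing the column.
\end{proof}

\begin{definition}
For $m\in\{2,3\}$, a \emph{$1m$-passage} is a single configuration of
$\cW_m$. A \emph{$23$-passage} is a path with one end in $\sH_1$, the other
in $\overline{\sH_1}$, and all remaining configurations in $\cI$. The order
of the two labels is immaterial.
\end{definition}

\begin{proposition}[Passages]\label{p:passage}
Let $\{r,s,t\}=\{1,2,3\}$.
\begin{enumerate}
\item[\rm(a)] An admissible path from $\mathbf r$ to $\mathbf s$ contains an
$rs$-passage, or else both an $rt$-passage and a $ts$-passage.
\item[\rm(b)] Every $rs$-passage can be extended to a path between
$\mathbf r$ and $\mathbf s$ by adding only configurations with $H<\Gs$.
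\end{enumerate}
\end{proposition}

\begin{proof}
The paths for (b) are given in Appendix \ref{a:paths}. For (a), it suffices
to find a passage having $r$ as a label, because the reversed path then
contains one having $s$ as a label. For $r=1$, apply Lemma \ref{l:exit} to
the reversed path. By symmetry, only $r=2$ remains.

Stop the path at its first visit to $\cW_2\cup\cW_3\cup\{\mathbf3\}$. By
Lemma \ref{l:exit}, this visit occurs and all earlier configurations lie in
$\cD$. If the visit is to $\cW_2$, we are done. Otherwise the stopped path
goes from $N_3=0$ to $N_3\ge KL-\ell^2>n_0$, and both its ends lie outside
$\cI$. By Lemma \ref{l:middle}, each of its configurations outside $\cI$ is
either \emph{low} ($N_3<n_0$) or \emph{high} ($N_3>n_0$). Take the first high
one, and the last low one before it. They are not neighbors, and all
configurations between them lie in $\cI$. By Lemma \ref{l:channel}, both
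belong to $\sH_1\cup\overline{\sH_1}$. Since $N_3<2K<n_0$ on $\sH_1$ and
$N_3>KL-2K>n_0$ on $\overline{\sH_1}$, they are the ends of a $23$-passage.
\end{proof}

\section{Proofs}\label{s:proofs}

\subsection{Communication height}

\begin{proof}[Proof of Theorem \ref{t:height}]
Every passage has height exactly $\Gs$, so Proposition \ref{p:passage}(a)
gives the lower bounds. Passages of all three types exist: for a
$23$-passage, use Lemma \ref{l:channel} to follow the bottom line of the
diagram. Proposition \ref{p:passage}(b) then gives the upper bounds.
\end{proof}

\subsection{Stability level}

\begin{proof}[Proof of Proposition \ref{p:stab}]
Let $\eta$ be non-constant. Exchanging the roles of rows and columns if
necessary, we may assume that the vertical sum in \eqref{e:rows} is positive.
Let $x$ be a row of $\eta$ with the least value of $\phi$. Going around the
torus from this row, overwrite each of the other rows by $x$ as in Lemma
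\ref{l:copy}.

Each completed row has no larger $\phi$ than before, so the first sum in
\eqref{e:rows} never exceeds its initial value by more than $\Delta$. Each
update replaces a spin $s'$ by the spin $s$ of one vertical neighbor. If the
other vertical neighbor has spin $s''$, the second sum changes by
\[
d(s,s'')-d(s,s')-d(s',s'')\le0 .
\]
The path therefore has height at most $H(\eta)+\Delta$. At its end all rows
equal $x$, so the first sum is at most its initial value and the second has
dropped to zero. Hence $V_\eta\le\Delta$.

For equality, let $\eta$ have spin $1$ on two adjacent columns and spin $2$
elsewhere. Since $n_{23}(\eta)=0$, a path to lower energy must change the set
of spins $1$. The first such change raises $J(n_{12}+n_{13})-hN_1$ by at
least $2J-h$, so $V_\eta\ge\Delta$.
\end{proof}

\begin{remark}\label{r:general}
If only \eqref{e:junction} is used in Lemma \ref{l:copy}, the same proof
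gives $V_\eta\le2\max d$ for every non-constant $\eta$, for any finite spin
set, any metric $d$ and any site energy $f$. This covers the ferromagnetic
Potts model with any number of spins and arbitrary homogeneous fields. In
\cite{Ahn}, bounding these stability levels is named as the obstacle to
treating more than three spins.
\end{remark}

\subsection{Minimal gates}\label{s:gates}

By Theorem \ref{t:height}, a path between two distinct constant
configurations is optimal if and only if it is admissible.

\begin{lemma}\label{l:cuts}
Every $\sA\in\mathfrak A$ meets every $23$-passage. For each $\sigma\in\sA$,
some $23$-passage meets $\sA$ only at $\sigma$.
\end{lemma}

\begin{proof}
By symmetry we may ignore the overlined sets. By Lemma \ref{l:channel}, a
$23$-passage traces a walk in the diagram from $\sH_1$ to
$\overline{\sH_1}$. A walk from $\sH_1$ that avoids $\sH_i$ is confined to
the classes $\cS_n$ with $n<K+i$ and $\cT_k$ with $k\le i$. One that avoids
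$\mathscr Q$ is confined in the same way, with $i=K-2$. Each of $\mathscr P$
and $\mathscr W_j^k$ is a single class separating the two ends of the
diagram. This proves the first claim.

For the second, consider the walks that begin with
\[
\cS_{K+1},\qquad\text{or}\qquad\cT_k,\ \cS_{K+k}\quad(k\le K-2),
\qquad\text{or}\qquad\cT_{K-2},\ \cT_{K-1},\ \cS_{2K-1},
\]
and then follow the bottom line to $\cS_{KL-K-1}$. Choose the first if
$\sigma$ lies in some $\cS_n$, the second if $\sigma\in\cT_k$ with
$k\le K-2$, and the third if $\sigma\in\cT_{K-1}$. The chosen walk meets
$\sA$ only once, in the class of $\sigma$. Starting at $\sigma$ and using
Lemma \ref{l:channel} in both directions, we realize it by a passage.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:gates}]
(a) and (b). Put $G_{12}=\cW_2$, $G_{13}=\cW_3$ and $G_{23}=\sA$, with
unordered indices. Each $G_{rs}$ meets every $rs$-passage, and each of its
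elements is the only point of $G_{rs}$ on some $rs$-passage. It meets no
passage of another type, since those use a different pair of spins. Gates are
unchanged when a transition is reversed. So it suffices to show, for every
ordering $(r,s,t)$ of the spins, that $G=G_{rs}\cup G_{rt}$ is a minimal gate
for $\mathbf r\to\mathbf s$.

By Proposition \ref{p:passage}(a), $G$ meets every optimal path. Given
$\sigma\in G$, choose a passage meeting $G$ only at $\sigma$, and extend it by
Proposition \ref{p:passage}(b). If it is an $rt$-passage, append the
extension of any $ts$-passage. Since $H=\Gs$ on $G$, the result is an optimal
path from $\mathbf r$ to $\mathbf s$ that meets $G$ only at $\sigma$. Thus
$\sigma$ is a saddle and cannot be removed from $G$.

(c) Put $G^\star=\cW_2\cup\cW_3\cup\cW_{23}$. By (a) and (b),
$G^\star\subseteq\mathcal G(\mathbf r,\mathbf s)$. Conversely, let $\cW$ be a
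minimal gate and $\omega$ an optimal path for $\mathbf r\to\mathbf s$. Take
the one or two passages in $\omega$ given by Proposition \ref{p:passage}(a),
extend them, and concatenate. This gives an optimal path whose configurations
of energy $\Gs$ all lie in $\omega\cap G^\star$. As $\cW$ meets this path,
$\cW\cap G^\star$ meets $\omega$. Hence $\cW\cap G^\star$ is a gate, and
minimality gives $\cW\subseteq G^\star$.
\end{proof}

\appendix
\section{Appendix}

\subsection{The Hamiltonian and the constants}\label{a:const}

The torus has $2KL$ edges, so \eqref{e:H0} reads
$H=-\gamma_1n_{11}+\gamma_{12}(n_{12}+n_{13})+\gamma_{23}n_{23}$.
Substituting $2n_{11}=4N_1-n_{12}-n_{13}$ gives \eqref{e:H}.

Condition \textbf A gives $(\ell-1)h<2J<\ell h$. Condition \textbf C gives
$2J>h$, so $\ell\ge2$. Next,
\[
\Gs-(\ell+1)\Delta=2J(\ell-1)-h\ell(\ell-2)>h(\ell-1)^2-h\ell(\ell-2)>0 .
\]
In particular $\Delta<\Gs$. Conditions \textbf B and \textbf C now give
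$2(K+1)g>4(\ell+1)g$, that is, $K\ge2\ell+2$. This proves \eqref{e:const}.

\subsection{Reference paths}\label{a:paths}

We prove Proposition \ref{p:passage}(b) with the usual growth and erosion
paths \cite{NS,NZ}.

\emph{From $\cW_m$ to $\mathbf m$.} Change the attached site to $m$. The
remaining rectangle consists of $\ell$ parallel arcs of length $\ell-1$.
Erase them in order, each from one end. While $i\in\{1,\dots,\ell\}$ arcs
remain, the last possibly incomplete,
\[
H\le2J(\ell-1+i)-h\big((\ell-1)(i-1)+1\big)
=\Gs-(\ell+1-i)\big(2J-(\ell-1)h\big)<\Gs .
\]

\emph{From $\cW_m$ to $\mathbf1$.} Extend the attached site along its side to
complete an $\ell\times\ell$ square. Each step lowers $H$ by $h$, so the
square has energy $\Gs-(\ell-1)h<\Gs-\Delta$. Now widen the rectangle one
column at a time until it wraps around the torus, and then add rows. Fill
each new arc consecutively. Its first site costs at most $\Delta$, and each
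later site lowers $H$ by at least $h$. Every arc has at least $\ell$ sites,
so its total cost is at most $2J-\ell h<0$. Thus $H$ stays below $\Gs$.

\emph{From $\sH_1$ to $\mathbf2$.} Some spin $3$ has exactly one neighbor
with spin $3$. In $\cS_{K+1}$ it is the bar. In $\cT_k$ with $k\le K-2$, it
is an end of the long arc that is not adjacent to the bar. Changing this spin
to $2$ lowers $H$ to $\Gs-2g$. Then erase what remains of the bar, and
finally the other column, each consecutively from one end. Every erased site
has at most two neighbors with spin $3$, so $H$ does not increase. The path
from $\overline{\sH_1}$ to $\mathbf3$ is symmetric. \qed

\end{document}
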